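# A closed formula for graphs of Hecke operators on elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarenga gave an algorithm for the graphs of the unramified Hecke operators for $\mathrm{GL}_n$ over an elliptic function field. It reorders products in the Hall algebra, and it rests on the structure theorems of Burban–Schiffmann and Fratila, hence on the Langlands correspondence. We obtain the same graphs from the same input by a closed formula, in every rank and at every place. No reordering is needed, and the proof assumes none of these three results. The last section recovers the rank two graph by a direct count.

## Introduction

Graphs of Hecke operators were defined by Lorscheid for $\mathrm{PGL}_2$ [Lo1, Lo2] and by Alvarenga for $\mathrm{GL}_n$ [A1]. The main result of [A2] is an algorithm that computes them for every elliptic curve. It is also the method used in the later work [ALP]. Our aim is a simpler proof of this result.

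### Graph of a Hecke operator

Let $X$ be an elliptic curve over $\mathbb F_q$ with origin $x_0$, and put $N_d=\#X(\mathbb F_{q^d})$. For a closed point $x$ of degree $|x|$, put $q_x=q^{|x|}$ and let $\mathcal K_x$ be the skyscraper sheaf at $x$.

The graph $\mathcal G_{x,r}$ has one vertex for each isomorphism class of rank $n$ bundles. The weight $m_{x,r}(\mathcal E,\mathcal E')$ of the edge from $\mathcal E$ to $\mathcal E'$ counts the subsheaves of $\mathcal E$ that are isomorphic to $\mathcal E'$ and have quotient $\mathcal K_x^{\oplus r}$.

### Hall algebras

The *class* of a sheaf is its pair (rank, degree), and $\langle(n,d),(n',d')\rangle=nd'-n'd$. The Hall algebra $\mathbf H$ consists of the finitely supported complex functions on isomorphism classes of coherent sheaves. We identify a sheaf with its characteristic function. The product is
$$\mathcal F\,\mathcal G=q^{\langle\mathcal F,\mathcal G\rangle/2}\sum_{\mathcal H}h^{\mathcal H}_{\mathcal F,\mathcal G}\,\mathcal H,$$
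where $h^{\mathcal H}_{\mathcal F,\mathcal G}$ counts the subsheaves of $\mathcal H$ isomorphic to $\mathcal G$ with quotient $\mathcal F$. So the weights can be read from the products $\mathcal K_x^{\oplus r}\mathcal E'$.

In [A2] these products are expanded in twisted power sums, sorted by slope through repeated subdivision of lattice triangles, and converted back into sheaves. The sorting needs the presentation of $\mathbf H$ from [BS] and [F], and [F] uses Lafforgue's theorem.

We write bundles in terms of words on which the Hecke operators act by shifting indices. A scalar product then extracts the weight. This removes both the sorting and the conversion back. It also needs no presentation of $\mathbf H$, only three identities, which we prove directly.

### The algorithm

Write $\mathrm{Fr}$ for the Frobenius and $\mathrm{Norm}^d_m:X(\mathbb F_{q^d})\to X(\mathbb F_{q^m})$ for the norm. We use the same letter for a closed point and a geometric point above it.

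For every $m\ge1$, choose one representative of each Frobenius orbit of size $m$ among the characters of $X(\mathbb F_{q^m})$. Call these the *types* of degree $m$. By Lang's theorem, each character $\chi$ of $X(\mathbb F_{q^d})$ is conjugate to $\rho\circ\mathrm{Norm}^d_m$ for a unique type $\rho$, and then $\chi$ has $m$ conjugates. The letter $m$ always denotes the degree of $\rho$. Put
$$u_\rho=(-1)^{m-1}q^{-m/2},\qquad \beta_\rho=\frac{N_m}{q^m-1},\qquad \zeta_\rho(t)=\exp\sum_{k\ge1}(1-q^{-mk})N_{mk}\frac{t^k}{k}.$$
Let $\mathbf A$ be the free algebra on *letters* $f^\rho_j$, where $\rho$ is a type and $j\in\mathbb Z$. The symbol $[t^k]$ extracts a coefficient.

**Input.** A closed point $x$, integers $1\le r\le n$, and rank $n$ bundles $\mathcal E,\mathcal E'$. As in [A2], a bundle is given by Atiyah's classification:
$$\mathcal E=\mathcal E_1\oplus\dots\oplus\mathcal E_s,\qquad \mathcal E_i=\epsilon_{\mu_i}\Big(\bigoplus_y\mathcal K_y^{(\lambda_{i,y})}\Big),\qquad \mu_1<\dots<\mu_s.$$
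Here $\epsilon_\mu$ identifies torsion sheaves with semistable sheaves of slope $\mu$, and $\mathcal K_y^{(\lambda)}$ is the torsion sheaf at $y$ attached to the partition $\lambda$.

**Step 1. From bundles to words.** Define $P^\rho_{\mathbf v}\in\mathbf A$ for the vectors $\mathbf v\in\mathbb Z^2$ of positive rank, starting from $P^\rho_{(1,j)}=f^\rho_j$.

If $\operatorname{rk}\mathbf v\ge2$, write $\mathbf v=k\mathbf v_0$ with $k\geq 1$ and $\mathbf v_0$ primitive. Let $\mathbf b$ be the vector with $\langle\mathbf b,\mathbf v_0\rangle=1$ and $1\le\operatorname{rk}\mathbf b\le\operatorname{rk}\mathbf v_0$, and put $\mathbf a=\mathbf v-\mathbf b$. Both have positive rank smaller than $\operatorname{rk}\mathbf v$. Solve for $P^\rho_{\mathbf v}$ in
$$[P^\rho_{\mathbf a},P^\rho_{\mathbf b}]=\beta_\rho\,[t^k]\exp\sum_{l\ge1}\frac{u_\rho^{-l}-u_\rho^{l}}{l}P^\rho_{l\mathbf v_0}t^l.\tag{1}$$

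Now put
$$W(\mathcal E)=q^{-\frac12\sum_{i<j}\langle\mathcal E_i,\mathcal E_j\rangle}\,W_1\cdots W_s.\tag{2}$$
To obtain $W_i$, replace each $\mathcal K_y^{(\lambda)}$ in $\mathcal E_i$ by the Hall–Littlewood function $q_y^{-n(\lambda)}\mathrm{HL}_\lambda(q_y^{-1})$, where $n(\lambda)=\sum(j-1)\lambda_j$. Expand it in power sums $p_{l,y}$, multiply over $y$, and substitute
$$p_{l,y}\longmapsto\frac1{N_d}\sum_\chi\overline{\chi(y)}\,P^{\rho}_{(d/m)\mathbf v_0},\qquad d=l|y|.\tag{3}$$
Here $\chi$ runs through the characters of $X(\mathbb F_{q^d})$, $\rho$ is the type of $\chi$, and $\mathbf v_0$ is the primitive vector of slope $\mu_i$. The factors within $W_i$ may be taken in any order.

**Step 2. The Hecke operator.** On a word $w=f^{\rho_1}_{j_1}\cdots f^{\rho_s}_{j_s}$, let $z_i$ raise $j_i$ by one. Put $L_x(t)w=\prod_iL_{x,\rho_i}(z_i,t)\,w$, where, with $c=\gcd(m,|x|)$,
$$L_{x,\rho}(z,t)=\prod_{i=0}^{c-1}\Big(1-\overline{\rho(\mathrm{Fr}^i\,\mathrm{Norm}^{|x|}_cx)}\;(u_\rho z)^{|x|/c}\,t^{m/c}\Big).\tag{4}$$

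**Step 3. The scalar product.** For a second word $w'=f^{\sigma_1}_{k_1}\cdots f^{\sigma_{s'}}_{k_{s'}}$, put
$$(w,w')=\beta_{\rho_1}\cdots\beta_{\rho_s}\sum_\pi\Big[\prod_iz_i^{k_{\pi(i)}-j_i}\Big]\prod_{\substack{i<l,\ \pi(i)>\pi(l)\\ \rho_i=\rho_l}}\zeta_{\rho_i}(z_l/z_i).\tag{5}$$
The sum is over the bijections $\pi$ with $\sigma_{\pi(i)}=\rho_i$ for all $i$. Each coefficient is a finite sum. Extend (5) sesquilinearly to $\mathbf A$.

**Main Theorem.** *For every elliptic curve $X$ and every input as above,*
$$m_{x,r}(\mathcal E,\mathcal E')=(-1)^r\,q_x^{\,r(n-r+1)/2}\;[t^r]\,\frac{\big(L_x(t)W(\mathcal E'),\,W(\mathcal E)\big)}{\big(W(\mathcal E),\,W(\mathcal E)\big)}.$$
*Finitely many evaluations of this formula give all edges of $\mathcal G_{x,r}$ at a given vertex.*

### Relation to earlier work

The twisted power sums and the expansion (2)–(3) come from [F] and [A2]. Up to normalization and a sign discussed in Section 5, the relations in Propositions 2.3 and 3.2 are among those of [BS] and [F]. What we contribute there is a short proof.

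Formula (5) is a case of the classical scalar product of pseudo-Eisenstein series [MW, II.2.1], and the coproduct behind it is due to Kapranov [K]. It is pointed out in [KSV] that bundles form an orthogonal system for this product. Neguț [N] gives explicit shuffle formulas in the spherical case.

The key Lemma 2.2 adapts the proof of the Hecke property of geometric Eisenstein series [La2, BG]. Their relation to Springer theory in genus one appears in [S2] and [BN]. The rotation of triangles in Proposition 3.2 is the mechanism behind the $\mathrm{SL}_2(\mathbb Z)$-symmetry in [BS].

Section 1 lists the standard facts that we assume. Section 2 proves (4), Section 3 proves (1) and (5), and Section 4 deduces the theorem. Sections 5 and 6 are applications and are not needed for the proof.

## 1. Background

**Coherent sheaves** ([At], [BS, §1]). Let $\mathsf C_\mu$ be the category of semistable sheaves of slope $\mu$, so that $\mathsf C_\infty$ consists of the torsion sheaves. For $\mu<\nu$ we have $\mathrm{Hom}(\mathsf C_\nu,\mathsf C_\mu)=\mathrm{Ext}^1(\mathsf C_\mu,\mathsf C_\nu)=0$. In particular, Harder–Narasimhan (HN) filtrations split.

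Let $G$ be the group of Fourier–Mukai autoequivalences generated by the spherical twists in $\mathcal O$ and $\mathcal K_{x_0}$. The second twist is $S=-\otimes\mathcal O(x_0)$. The group $G$ contains the shift $[2]$, acts on classes through all of $\mathrm{SL}_2(\mathbb Z)$, and permutes the categories $\mathsf C_\mu[i]$. Atiyah's equivalence $\epsilon_\mu:\mathsf C_\infty\to\mathsf C_\mu$ is induced by an element of $G$.

Both twists preserve $\det\mathcal F\otimes\mathcal O(-\deg\mathcal F\cdot x_0)$, also over $\overline{\mathbb F}_q$. Hence an element of $G$ that takes $\mathsf C_\infty$ to $\mathsf C_\infty[i]$ moves supports by $y\mapsto(-1)^iy$. Writing $\iota$ for pull-back along $y\mapsto-y$, we get
$$\Psi(\epsilon_\mu\mathcal T)\cong\epsilon_\nu(\iota^i\mathcal T)[i]\qquad\text{if }\Psi\in G\text{ and }\Psi\mathsf C_\mu=\mathsf C_\nu[i].\tag{6}$$

**The Hall algebra** ([S1]). Put $(g,g')=\sum_{\mathcal F}g(\mathcal F)\overline{g'(\mathcal F)}/\#\mathrm{Aut}\,\mathcal F$. Riedtmann's formula reads
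$$(\mathcal F\mathcal G,\mathcal H)=q^{\langle\mathcal F,\mathcal G\rangle/2}\,\frac{\#\mathrm{Ext}^1(\mathcal F,\mathcal G)_{\mathcal H}}{\#\mathrm{Hom}(\mathcal F,\mathcal G)\,\#\mathrm{Aut}\,\mathcal F\,\#\mathrm{Aut}\,\mathcal G},\tag{7}$$
where the subscript selects the extensions with middle term $\mathcal H$. For semistable sheaves of increasing slopes it gives
$$\mathcal E_1\cdots\mathcal E_s=q^{\frac12\sum_{i<j}\langle\mathcal E_i,\mathcal E_j\rangle}\,\mathcal E_1\oplus\dots\oplus\mathcal E_s.\tag{8}$$
Thus multiplication in this order is an isometry from the tensor product of the Hall algebras of the $\mathsf C_\mu$ onto $\mathbf H$. In particular $\mathbf H^{\rm vec}\otimes\mathbf H^{\rm tor}\cong\mathbf H$, where the two subalgebras are spanned by bundles and by torsion sheaves. Both contain the zero sheaf, which is the unit.

Define $\Delta$ by $(\Delta g,g'\otimes g'')=(g,g'g'')$. It takes values in a completed tensor square. Since $\langle\,,\rangle$ is skew-symmetric, Green's theorem says that $\Delta(gg')=\Delta(g)\Delta(g')$ ([G]; see [BS, §2] for curves).

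**Power sums** ([M, II–III], [S1, Lecture 2]). The torsion sheaves at $x$ span the ring of symmetric functions, with $\mathcal K_x^{(\lambda)}=q_x^{-n(\lambda)}\mathrm{HL}_\lambda(q_x^{-1})$. The algebra $\mathbf H^{\rm tor}$ is the tensor product of these rings. The elementary symmetric functions are $e_{r,x}=q_x^{r(r-1)/2}\mathcal K_x^{\oplus r}$. The power sums are real-valued and satisfy
$$\sum_r(-t)^re_{r,x}=\exp\Big(-\sum_lp_{l,x}\frac{t^l}l\Big),\qquad \Delta p_{l,x}=p_{l,x}\otimes1+1\otimes p_{l,x},\qquad\|p_{l,x}\|^2=\frac l{q_x^l-1}.$$

From now on, $P^\rho_{\mathbf v}$ and $f^\rho_j$ denote the following elements of $\mathbf H$:
$$P^\rho_k=\sum_{y\in X(\mathbb F_{q^{mk}})}\rho(\mathrm{Norm}^{mk}_my)\,p_{mk/|y|,\,y},\qquad P^\rho_{k\mathbf v_0}=\epsilon_{\mu}(P^\rho_k),\qquad f^\rho_j=P^\rho_{(1,j)}.$$
Here $\mathbf v_0$ is the primitive vector of slope $\mu$. Note that $P^\rho_{\mathbf v}$ has class $m\mathbf v$, and that $\iota P^\rho_k=\overline{P^\rho_k}$.

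By orthogonality of characters, the $P^\rho_k$ are pairwise orthogonal, and in the notation of (3),
$$\|P^\rho_k\|^2=\frac{kN_{mk}}{q^{mk}-1},\qquad p_{l,y}=\frac1{N_d}\sum_\chi\overline{\chi(y)}\,P^\rho_{d/m}.\tag{9}$$
In particular $\|f_j^\rho\|^2=\beta_\rho$. The formula for $\Delta p_{l,x}$ shows that distinct monomials in the $P^\rho_k$ are orthogonal, and that $\|\prod P^{n_P}\|^2=\prod n_P!\,\|P\|^{2n_P}$. Consequently $\mathbf H$ has an orthogonal basis of *ordered monomials*, that is, products of the $P^\rho_{\mathbf v}$ with weakly increasing slopes.

**Local systems.** The next two facts are used only in Lemma 2.2. Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.

(a) [D, Sommes trig., §§1–2] The Lang isogeny attaches to a character $\chi$ of $X(\mathbb F_{q^d})$ a rank one local system $\mathcal L_\chi$ on $X\otimes\mathbb F_{q^d}$, with trace functions $\chi\circ\mathrm{Norm}$. Over $\overline{\mathbb F}_q$, its pull-back along any map $y\mapsto a-y$ is $\mathcal L_{\chi^{-1}}$, and all its cohomology vanishes if $\chi\ne1$.

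(b) [La1, §3.3] Let $\mathcal V$ be a local system on a curve. The stack of degree $d$ torsion sheaves with a complete flag maps to the $d$-th power of the curve, by the supports of the graded pieces. Pull back $\mathcal V^{\boxtimes d}$ and push it forward by forgetting the flag. The resulting complex $\mathrm{Spr}^d_{\mathcal V}$ carries an action of the symmetric group. The invariants form a direct summand whose trace function is the degree $d$ part of
$$\exp\sum_{x,l}\mathrm{tr}(\mathrm{Fr}_x^l,\mathcal V)\,\frac{p_{l,x}}{l}.$$

Fact (b) holds in any genus. It is a form of the classical description of Green polynomials as traces on the cohomology of Springer fibres [HS].

## 2. Hall algebras and Hecke operators

For $h\in\mathbf H^{\rm tor}$ and $g\in\mathbf H^{\rm vec}$, let $h\cdot g$ be the restriction of the function $hg$ to bundles. The sheaves with nonzero torsion span a left ideal, so this defines an action of $\mathbf H^{\rm tor}$. It commutes with tensoring by line bundles. In rank $n$,
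$$e_{r,x}\cdot\mathcal E'=q_x^{-r(n-r+1)/2}\sum_{\mathcal E}m_{x,r}(\mathcal E,\mathcal E')\,\mathcal E.\tag{10}$$

**Lemma 2.1.**

(i) *If $p$ is a linear combination of power sums and $g\in\mathbf H^{\rm vec}$, then $p\cdot g=pg-gp$. In particular $p$ acts as a derivation.*

(ii) *For every $h\in\mathbf H^{\rm tor}$, the kernel and the image of $h$ on $\mathbf H^{\rm vec}$ are orthogonal.*

*Proof.* (i) Take $g'\in\mathbf H^{\rm vec}$ and $h\in\mathbf H^{\rm tor}$. A bundle has no nonzero torsion subsheaf, so only the term $g\otimes1$ of $\Delta g$ contributes to
$$(pg,g'h)=(\Delta p\,\Delta g,\,g'\otimes h)=(pg,g')(1,h)+(g,g')(p,h)=(p\cdot g+gp,\,g'h).$$

(ii) Inverting an injection $\mathcal E'\to\mathcal E$ with cokernel $\mathcal K_x^{\oplus r}$ gives an injection $\mathcal E\to\mathcal E'(x)$ with cokernel $\mathcal K_x^{\oplus(n-r)}$. This is a bijection, so
$$m_{x,r}(\mathcal E,\mathcal E')\,\#\mathrm{Aut}\,\mathcal E'=m_{x,n-r}(\mathcal E'(x),\mathcal E)\,\#\mathrm{Aut}\,\mathcal E.\tag{11}$$
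Thus in rank $n$ the adjoint of $e_{r,x}$ is a multiple of $e_{n-r,x}$ followed by $-\otimes\mathcal O(-x)$. Hence $h$ has an adjoint $h^*$ that commutes with it. So $\|h^*g\|=\|h\cdot g\|$, and $\ker h=\ker h^*$ is orthogonal to the image of $h$. ∎

**Lemma 2.2.** *If $\sigma\ne\rho$, then $P^\sigma_k\cdot f^\rho_j=0$.*

*Proof.* We may take $j=0$. Let $\mathcal V_\rho$ be the direct image of $\mathcal L_\rho$ on $X$. Its trace function on $X(\mathbb F_{q^d})$ is the sum of the characters of type $\rho$. So for $\mathcal V_\rho$ the series in (b) is $\exp\sum_kP^\rho_k/k$, whose part of degree $m$ is $P^\rho_1$.

Let $\Lambda_d$ be the degree $d$ part of the series for $\mathcal V_\sigma$. Each $P^\sigma_k$ is a polynomial without constant term in the $\Lambda_d$ with $d\ge1$. It therefore suffices to prove that $(\Lambda_d\cdot f^\rho_0)(\mathcal E)=0$ for every bundle $\mathcal E$ of class $(m,d)$ with $d\geq1$.

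Let $Q$ be the Quot scheme of semistable subsheaves $\mathcal E'\subset\mathcal E$ of class $(m,0)$. Up to a power of $q$, the value in question is
$$\sum_{\mathcal E'\in Q(\mathbb F_q)}\Lambda_d(\mathcal E/\mathcal E')\,f^\rho_0(\mathcal E').$$
Let $Z$ be the scheme of chains $0=\mathcal E_0\subset\dots\subset\mathcal E_{m+d}=\mathcal E$ in which $\mathcal E_i/\mathcal E_{i-1}$ is a line bundle $\mathcal O(y_i-x_0)$ for $i\le m$, and a skyscraper of length one at $y_i$ for $i>m$. It maps to $Q$ by $\mathcal E'=\mathcal E_m$, and it carries the local system
$$\mathcal W=\bigotimes_{i\le m}y_i^*\mathcal V_\rho\otimes\bigotimes_{i>m}y_i^*\mathcal V_\sigma.$$
The Fourier–Mukai functor $\epsilon_0$ applies in families. It matches the chains $\mathcal E_0\subset\dots\subset\mathcal E_m$ with the complete flags in $\epsilon_0^{-1}\mathcal E'$. So the direct image of $\mathcal W$ on $Q$ is the tensor product of the pull-backs of $\mathrm{Spr}^m_{\mathcal V_\rho}$ and $\mathrm{Spr}^d_{\mathcal V_\sigma}$. By (b) and Grothendieck's trace formula [D], our sum is the trace of Frobenius on a direct summand of $H^*_c(Z_{\overline{\mathbb F}_q},\mathcal W)$. We show that this cohomology is zero.

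Over $\overline{\mathbb F}_q$, the sheaf $\mathcal W$ is a direct sum of sheaves $\bigotimes_iy_i^*\mathcal L_{\chi_i}$. The $\chi_i$ are characters over a common finite field, of type $\rho$ for $i\le m$ and of type $\sigma$ for $i>m$.

Put $\mathcal G=\mathcal E_{m+1}$ and $y=y_{m+1}$. The map of fibres $\mathcal E_m|_y\to\mathcal G|_y$ has a one-dimensional kernel. For $1\le i\le m$, let $Z_i\subset Z$ be the stratum where this kernel lies in $\mathcal E_i|_y$ but not in $\mathcal E_{i-1}|_y$. Let $\mathcal G_j$ be the saturation of $\mathcal E_j$ in $\mathcal G$. On $Z_i$ we have $\mathcal G_j=\mathcal E_j$ for $j<i$, and $\mathcal G_j/\mathcal E_j$ is the skyscraper at $y$ for $i\le j\le m$.

Consider the morphism on $Z_i$ that records the chain
$$\mathcal G_1\subset\dots\subset\mathcal G_m=\mathcal E_{m+1}\subset\dots\subset\mathcal E_{m+d}.$$
A point of a fibre is a point $y\in X$ together with a hyperplane of $\mathcal G|_y$ that contains $\mathcal G_{i-1}|_y$ but not $\mathcal G_i|_y$. Indeed, these data determine $\mathcal E_m$, and $\mathcal E_j=\mathcal G_j\cap\mathcal E_m$. So the fibre is an $\mathbb A^{m-i}$-bundle over $X$.

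Along the fibre, $y_i+y$ is constant, and so are the remaining $y_j$. Our summand of $\mathcal W$ therefore restricts to the pull-back of $\mathcal L_{\chi_i^{-1}\chi_{m+1}}$. Since $\chi_i\ne\chi_{m+1}$, it has no compactly supported cohomology there, by (a). The Leray spectral sequence gives the vanishing on each $Z_i$, and hence on $Z$. ∎

The remaining operators are now determined by what happens at the origin.

**Proposition 2.3.** *We have $P^\rho_k\cdot f^\rho_j=N_{mk}\,u_\rho^k\,f^\rho_{j+k}$. Moreover, $\sum_r(-t)^re_{r,x}\cdot w=L_x(t)w$ for every word $w$.*

*Proof.* Consider the $\mathbf H^{\rm tor}$-module generated by the $f^\rho_j$. By (9) and Lemma 2.2, the series $\sum_r(-t)^re_{r,x_0}$ acts on it as
$$\exp\Big(-\sum_k\frac{P^\rho_k}{kN_{mk}}\,t^{mk}\Big),$$
which involves only powers of $t^m$. In rank $m$, formula (10) shows that $e_{r,x_0}$ acts by zero for $r>m$ and by $q^{-m/2}S$ for $r=m$. So the series equals $1-u_\rho St^m$. Since $Sf_j^\rho=f^\rho_{j+1}$, taking logarithms proves the first claim.

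Put $c=\gcd(m,|x|)$ and $x'=\mathrm{Norm}^{|x|}_cx$. By (9), $p_{l,x}$ kills $f^\rho_j$ unless $l=l'm/c$ for an integer $l'$. In that case $\mathrm{Norm}^{l|x|}_mx=l'x'$, so $p_{l,x}$ acts on $f_j^\rho$ as
$$\frac mc\sum_{i=0}^{c-1}\Big(\overline{\rho(\mathrm{Fr}^ix')}\,(u_\rho S)^{|x|/c}\Big)^{l'}.$$
On a word it acts as the sum of these operators over the letters, by Lemma 2.1(i). Exponentiating gives (4). ∎

Define $\Theta^\rho_k\in\mathbf H^{\rm tor}$ by
$$\sum_{k\ge0}\Theta^\rho_kt^k=\exp\sum_{l\ge1}\frac{u_\rho^{-l}-u_\rho^l}{l}P^\rho_lt^l.$$
By (9), the coefficient of $P_l^\rho t^l$ in the exponent equals $N_{ml}u_\rho^l/\|P^\rho_l\|^2$. So Lemma 2.2 and Proposition 2.3 say that, for every monomial $h$ in the $P^\sigma_l$,
$$h\cdot f^\rho_j=\sum_k(\Theta^\rho_k,h)\,f^\rho_{j+k}.\tag{12}$$
The coefficients here are real.

## 3. Vector bundles as words

**Lemma 3.1.** *Two words are orthogonal in $\mathbf H$ unless they have the same number of letters of each type.*

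*Proof.* Suppose that $w$ has $a$ letters of type $\rho$ and that $w'$ has fewer. On any word, $P^\rho_k/(N_{mk}u_\rho^k)$ acts as the $k$-th power sum of the $z_i$ with $\rho_i=\rho$. By Newton's identities, some $h\in\mathbf H^{\rm tor}$ acts as their $a$-th elementary symmetric function. Then $w$ lies in the image of $h$ and $w'$ lies in its kernel. Apply Lemma 2.1(ii). ∎

**Proposition 3.2.** *Relation (1) holds in $\mathbf H$. Each $P^\rho_{\mathbf v}$ of positive rank is a linear combination of words whose letters have type $\rho$. In particular, the words span $\mathbf H^{\rm vec}$.*

*Proof.* We use induction on the rank $m\operatorname{rk}\mathbf v$, for all types at once. If $\operatorname{rk}\mathbf v=1$, then $P^\rho_{\mathbf v}$ is a letter. Otherwise it suffices to prove (1). With $\mu$ the slope of $\mathbf v$, this says that $C=[P^\rho_{\mathbf a},P^\rho_{\mathbf b}]$ equals $\beta_\rho\,\epsilon_\mu(\Theta^\rho_k)$.

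Below, $\mathcal A$ and $\mathcal B$ are semistable bundles of classes $m\mathbf a$ and $m\mathbf b$. The additive function $\delta=\langle\mathbf v_0,-\rangle$ has the sign of (slope $-\,\mu$), and $\delta(\mathcal A)=m=-\delta(\mathcal B)$.

*The function $C$ is supported on semistable bundles.* Suppose that $C(\mathcal E)\ne0$ and that $\mathcal E$ is not semistable. Expand $C$ in the orthogonal basis of ordered monomials. By induction, $C$ is a combination of words of type $\rho$. The induction hypothesis also applies to every factor of a monomial with at least two slopes. By Lemma 3.1, such a monomial occurs in $C$ only if all its factors have type $\rho$.

Hence the HN summands of $\mathcal E$ have classes in $m\mathbb Z^2$. The summand $\mathcal E^+$ of largest slope therefore has $\delta(\mathcal E^+)\ge m$.

By (7), the split extension contributes equally to $\mathcal A\mathcal B$ and $\mathcal B\mathcal A$. So there is a nonsplit sequence $0\to\mathcal B\to\mathcal E\to\mathcal A\to0$. By semistability, nonzero subsheaves of $\mathcal B$ have $\delta<0$, and proper subsheaves of $\mathcal A$ have $\delta<m$. Applied to the kernel and image of $\mathcal E^+\to\mathcal A$, this shows that the map is an isomorphism. The sequence splits, a contradiction.

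*The values of $C$ on semistable bundles.* Here $P^\rho_{\mathbf b}P^\rho_{\mathbf a}$ vanishes, by (8). Choose $\Psi\in G$ with
$$\mathbf a\mapsto(1,0),\qquad\mathbf v_0\mapsto(0,-1),\qquad\mathbf b\mapsto-(1,k),$$
normalized so that $\mathcal A'=\Psi\mathcal A$ is a sheaf. Let $\mathcal E$ be semistable of class $m\mathbf v$. Both $\mathcal B$ and $\mathcal E$ have nonzero maps to $\mathcal A$. Hence $\Psi\mathcal B=\mathcal B'[-1]$ and $\Psi\mathcal E=\mathcal T[-1]$, with $\mathcal B'\in\mathsf C_k$ and $\mathcal T\in\mathsf C_\infty$.

Thus $\Psi$ identifies $\mathrm{Ext}^1(\mathcal A,\mathcal B)_{\mathcal E}$ with the set of injections $\mathcal A'\to\mathcal B'$ with cokernel $\mathcal T$. We have $\mathrm{Hom}(\mathcal A,\mathcal B)=0$ and $\langle\mathcal A,\mathcal B\rangle=-m^2k=\langle\mathcal T,\mathcal A'\rangle$. So (7) gives
$$(\mathcal A\mathcal B,\mathcal E)=(\mathcal T\mathcal A',\mathcal B').$$
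Let $h$ be a monomial of degree $mk$ in the $P^\sigma_l$. Since $\iota$ conjugates such monomials, (6) gives
$$P^\rho_{\mathbf a}(\mathcal A)=f^\rho_0(\mathcal A'),\qquad P^\rho_{\mathbf b}(\mathcal B)=\overline{f^\rho_k(\mathcal B')},\qquad\overline{(\epsilon_\mu h)(\mathcal E)}=h(\mathcal T).$$
Multiply these four equations and sum over $\mathcal A,\mathcal B,\mathcal E$. By (12),
$$(C,\epsilon_\mu h)=(h\cdot f^\rho_0,f^\rho_k)=\beta_\rho\,(\Theta^\rho_k,h).$$
This holds for all $h$, so $C=\beta_\rho\,\epsilon_\mu(\Theta^\rho_k)$. ∎

**Proposition 3.3.** *The scalar product of two words in $\mathbf H$ is given by (5).*

*Proof.* We first show that
$$\Delta f^\rho_j=f^\rho_j\otimes1+\sum_{a\ge0}\Theta^\rho_a\otimes f^\rho_{j-a}.\tag{13}$$
Pair both sides with $wh\otimes w'h'$, where $w,w'$ are words and $h,h'$ are monomials in the $P^\sigma_l$. By Proposition 3.2, such tensors span $\mathbf H\otimes\mathbf H$.

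Both pairings vanish unless $h'=1$, and then the left one is $(f^\rho_j,\,w\,(h\cdot w'))$. By Lemma 3.1, both vanish unless $ww'$ is a single letter of type $\rho$. If $w'=1$, they clearly agree. If $w=1$, they agree by (12). This proves (13).

Now let $w=f^{\rho_1}_{j_1}\cdots f^{\rho_s}_{j_s}$, and expand $(w,w''f^\rho_k)=(\Delta w,w''\otimes f^\rho_k)$ by Green's theorem and (13). By Lemma 3.1, a term contributes only if exactly one letter, say the $i$-th, goes to the right factor, and $\rho_i=\rho$. In the left factor this letter is replaced by $\Theta^\rho_{j_i-k}$.

Since $w''$ is supported on bundles, this element acts as a Hecke operator on the letters to its right. By Lemma 2.2 and Proposition 2.3, $\sum_a\Theta^\rho_at^a$ acts as $\zeta_\rho(tz_l)$ on each letter of type $\rho$, and trivially on the others. Writing $w_{(i)}$ for $w$ without its $i$-th letter, we obtain
$$(w,w''f^\rho_k)=\beta_\rho\sum_{i:\ \rho_i=\rho}[t^{j_i-k}]\Big(\prod_{l>i,\ \rho_l=\rho}\zeta_\rho(tz_l)\;w_{(i)},\ w''\Big).$$
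Put $t=z_i^{-1}$. By induction on the length, the $i$-th term is the part of (5) in which $\pi(i)$ is the last position. ∎

## 4. The algorithm

*Proof of the Main Theorem.* Map $\mathbf A$ to $\mathbf H$ by sending each letter to the element of the same name. By Proposition 3.2, this also matches the elements $P^\rho_{\mathbf v}$. By (8) and (9), it sends $W(\mathcal E)$ to $\mathcal E$.

By Proposition 2.3, the map carries $L_x(t)$ to the action of $\sum_r(-t)^re_{r,x}$. By Proposition 3.3, it preserves scalar products. Nonisomorphic bundles are orthogonal, so the formula follows from (10).

If $m_{x,r}(\mathcal E,\mathcal E')\ne0$, then $\mathcal E(-x)\subset\mathcal E'\subset\mathcal E$. So the slopes of either bundle are at most $|x|$ away from the interval spanned by the slopes of the other. Atiyah's classification then lists the finitely many candidates for the neighbours of a vertex. ∎

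We also recover the whole product, in the ordered form of [A2, Theorem 4.8]. The generators used there are nonzero multiples of our $P^\rho_{\mathbf v}$. The *path* of an ordered monomial is obtained by laying the classes of its factors end to end. The path $\mathbf p(\mathcal F)$ of a sheaf is obtained in the same way from its HN summands.

**Corollary 4.1.** *For every bundle $\mathcal E$, the algorithm expresses $\mathcal K_x^{\oplus r}\mathcal E$ as a linear combination of sheaves, and also of ordered monomials. The paths that occur are convex, end at $(\operatorname{rk}\mathcal E,\deg\mathcal E+r|x|)$, and never pass below $\mathbf p(\mathcal E)$.*

*Proof.* Exponentiating Lemma 2.1(i) gives $e_{r,x}\,\mathcal E=\sum_i(e_{i,x}\cdot\mathcal E)\,e_{r-i,x}$. The Main Theorem and (8) turn this into a combination of sheaves $\mathcal F$. By (8) and (9), each $\mathcal F$ expands in ordered monomials with path $\mathbf p(\mathcal F)$.

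Each $\mathcal F$ contains $\mathcal E$ with torsion quotient. So every quotient of $\mathcal F$ contains a quotient of $\mathcal E$ with the same rank and no larger degree. The path of a sheaf is the lower convex hull of the classes of its quotients, and the claim follows. ∎

For semistable $\mathcal E$, these are the convex paths in the triangle of [A2]. In general the lower side of that triangle must be read as $\mathbf p(\mathcal E)$, as the term $\mathcal E\oplus\mathcal K_x^{\oplus r}$ shows.

## 5. Calculating structure constants

**Example 5.1.** Let $x,y,y'$ be points of degree two. Consider the stable rank two bundles $\mathcal E'=\epsilon_0\mathcal K_y$ and $\mathcal E=\epsilon_1\mathcal K_{y'}$. Put $\eta=1$ if $y'-x-y$ has norm zero in $X(\mathbb F_q)$, and $\eta=0$ otherwise. Let $\nu$ be the number of pairs $(i,j)\in\{0,1\}^2$ with $y'=\mathrm{Fr}^ix+\mathrm{Fr}^jy$.

Since $\#\mathrm{Aut}\,\mathcal E=q^2-1$, the weight is $q^2(q^2-1)(e_{1,x}\cdot\mathcal E',\mathcal E)$. We expand both bundles by (3). The types of degree two give single letters and contribute $-q(\nu-4\eta N_1/N_2)$.

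For a type of degree one, (1) and (5) give
$$P_{(2,2j)}=\frac{2q}{(q+1)N_1}[f_{j+1},f_{j-1}]-\frac{q-1}{q+1}f_j^2,$$
$$\big((z_1^2+z_2^2)P_{(2,0)},\,P_{(2,2)}\big)=\frac{N_2}{q(q^2-1)}\Big((q+1)\frac{N_2}{N_1}-4q\Big).$$
So these types contribute $\eta(q+1-4qN_1/N_2)$. Altogether,
$$m_{x,1}(\mathcal E,\mathcal E')=(q+1)\eta-q\nu.$$

**Remark 5.2.** The relations recalled in [A2, §3] have $q^{-m/2}$ where we have $u_\rho$. The sign is needed when $m$ is even. Without it the example would give $(q+1)\eta+q\nu-8q\eta N_1/N_2$. This is not an integer for the curve over $\mathbb F_2$ with $N_1=1$ and $N_2=5$.

## 6. The case of rank 2

The graph of [A2, Theorem 6.2] can be found without the Hall algebra, by arguments in the spirit of [Lo2]. Let $\mathcal E(\mathcal L)$ be the nonsplit self-extension of a line bundle $\mathcal L$. For a line bundle $\mathcal D$ of odd degree, let $\mathcal S(\mathcal D)$ be the unique stable rank two bundle with determinant $\mathcal D$.

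**Theorem 6.1.** *Let $|x|=1$, let $\mathcal E$ have rank two, and put $\mathcal D=(\det\mathcal E)(-x)$. The edges of $\mathcal G_{x,1}$ leaving $\mathcal E$ are as follows.*

| | $\mathcal E$ | Neighbours | Weights |
|---|---|---|---|
| 1 | $\mathcal L_1\oplus\mathcal L_2$, $\deg\mathcal L_1<\deg\mathcal L_2$, $\mathcal L_2\not\cong\mathcal L_1(x)$ | $\mathcal L_1(-x)\oplus\mathcal L_2$, $\ \mathcal L_1\oplus\mathcal L_2(-x)$ | $1,\ q$ |
| 2 | $\mathcal L\oplus\mathcal L(x)$ | $\mathcal L(-x)\oplus\mathcal L(x)$, $\ \mathcal L\oplus\mathcal L$, $\ \mathcal E(\mathcal L)$ | $1,\ 1,\ q-1$ |
| 3 | $\mathcal L_1\oplus\mathcal L_2$, $\deg\mathcal L_1=\deg\mathcal L_2$, $\mathcal L_1\not\cong\mathcal L_2$ | $\mathcal L_1(-x)\oplus\mathcal L_2$, $\ \mathcal L_1\oplus\mathcal L_2(-x)$, $\ \mathcal S(\mathcal D)$ | $1,\ 1,\ q-1$ |
| 4 | $\mathcal L\oplus\mathcal L$ | $\mathcal L(-x)\oplus\mathcal L$ | $q+1$ |
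| 5 | $\mathcal E(\mathcal L)$ | $\mathcal L(-x)\oplus\mathcal L$, $\ \mathcal S(\mathcal D)$ | $1,\ q$ |
| 6 | stable of odd degree | all semistable bundles with determinant $\mathcal D$, except those of the form $\mathcal L\oplus\mathcal L$ | $1$ each |
| 7 | stable of even degree | $\mathcal S(\mathcal D)$ | $q+1$ |

*Proof.* The subsheaves to be counted correspond to the $q+1$ lines in $\mathcal E|_x$, and all have determinant $\mathcal D$.

In cases 1 and 2, write $\mathcal E=\mathcal L_1\oplus\mathcal L_2$ with $\deg\mathcal L_1<\deg\mathcal L_2$. The line $\mathcal L_2|_x$ gives $\mathcal L_1(-x)\oplus\mathcal L_2$. Every other line is the graph of a map $\phi:\mathcal L_1|_x\to\mathcal L_2|_x$. It gives an extension of $\mathcal L_1$ by $\mathcal L_2(-x)$, which splits exactly when $\phi$ extends to $X$. By Riemann–Roch, every $\phi$ extends in case 1, and only $\phi=0$ does in case 2.

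In cases 3, 4, 5 and 7, $\mathcal E$ is semistable of integer slope $d$. It has respectively $2$, $q+1$, $1$ and $0$ line subbundles $\mathcal M$ of degree $d$, and their fibres at $x$ are distinct. The line $\mathcal M|_x$ gives $\mathcal M\oplus(\mathcal D\otimes\mathcal M^{-1})$. Every other line gives a bundle of degree $2d-1$ without line subbundles of degree at least $d$, which must be $\mathcal S(\mathcal D)$.

In case 6, every neighbour $\mathcal E'$ is semistable, since a destabilizing subbundle would also destabilize $\mathcal E$. By (11), its weight is $(q-1)\,m_{x,1}(\mathcal E'(x),\mathcal E)/\#\mathrm{Aut}\,\mathcal E'$. This is $0$ if $\mathcal E'$ is as in case 4. In cases 3, 5 and 7 the automorphism group has order $(q-1)^2$, $q(q-1)$ and $q^2-1$, so the weight is $1$. ∎
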